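# A short proof of stability for mean field games with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Lü proved Lipschitz and Hölder stability for a mean field game with common noise whose terminal density is observed. Their proof rests on two stochastic Carleman estimates. We derive both results from one scalar differential inequality, using only the basic energy identities and Young's inequality. The proof applies directly to weak solutions, needs fewer hypotheses, and measures each datum with one derivative less. Their uniqueness theorem for an inverse source problem follows from the same inequality.

## 1. Introduction

### The theorem

Let $W$ be an $n$-dimensional Brownian motion with augmented filtration $\mathbb F=(\mathcal F_t)$. Let $\beta\in[0,1]$ and $a=(1+\beta^2)/2$. On $(0,T)\times\mathbb R^n$ consider

$$
\begin{aligned}
d\rho&=\big[a\Delta\rho+\operatorname{div}(\rho\,\nabla_pB(\nabla u))\big]dt-\beta\nabla\rho\cdot dW,\\
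du&=-\big[a\Delta u+\beta\operatorname{div}U+B(\nabla u)+F(K\rho,\rho)+G\big]dt+U\cdot dW.
\end{aligned}\tag{1}
$$

Here $B(p)=B(t,\omega,x,p)$, $G=G(t,\omega,x)$, $F\in C^1(\mathbb R^2)$, and $K\rho=\int K(t,\omega,x,y)\rho(t,y)\,dy$. All coefficients are adapted. A *solution* is a triple with $\rho,u\in L^2_{\mathbb F}(0,T;H^1)$ and $U\in L^2_{\mathbb F}(0,T;L^2)^n$ that satisfies (1) when tested against $C_c^\infty$ functions of $x$.

We compare two solutions $(\rho_i,u_i,U_i)$, $i=1,2$. From now on $(\rho,u,U)$ denotes their difference.

**Hypothesis (H).** For some $M\ge1$, almost everywhere:

- $\|K(t,\omega)\|_{L^2(dx\,dy)}\le M$ and $|\rho_2|\le M$;
- $|\nabla_pB|\le M$ and $|\nabla_p^2B|\le M$ on the segment joining $\nabla u_1$ and $\nabla u_2$;
- $|\nabla F|\le M$ on the segment joining $(K\rho_1,\rho_1)$ and $(K\rho_2,\rho_2)$.

Put $\Lambda=1-\Delta$ and $\langle v,v'\rangle=\mathbb E\int vv'\,dx$, extended by duality. Let $\|v\|_k^2=\langle v,\Lambda^kv\rangle$, so that $\|\cdot\|_k$ is the norm of $L^2(\Omega;H^k(\mathbb R^n))$. Write $\|v\|=\|v\|_0$. Set

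$$
I=\|\rho(0)\|,\qquad D=\|\rho(T)\|_{-1}+\|u(T)\|,\qquad N(\tau)^2=\int_\tau^T\big(\|\rho\|_1^2+\|u\|_1^2\big)dt .
$$

**Theorem 1.** *Assume (H). Then*

$$
N(0)\le C(T,M)\,(I+D).\tag{2}
$$

*For each $\tau\in(0,T)$ there are $C>0$ and $\eta\in(0,1)$, depending only on $T,M,\tau$, such that*

$$
N(\tau)\le C\,(I+D)^{1-\eta}D^\eta.\tag{3}
$$

### Previous results

Without common noise, Lipschitz stability is due to Klibanov and Averboukh [2], and Hölder stability to Klibanov, Li and Liu [3]. The most direct proof I know in that case is by Liu and Yamamoto [4]. All three papers combine a Carleman estimate for the density with another for the value function.

With common noise, the only proof I know is by Liao and Lü [1]. Their Theorems 1.1 and 1.2 are (2) and (3) with the larger data norms $\|\rho(0)\|_1$ and $\|\rho(T)\|+\|u(T)\|_1$. They prove two Carleman estimates for $H^2$ solutions. They then expand the difference of the Fokker–Planck drifts into nondivergence form and absorb the resulting terms, which include $\nabla^2u$. This requires bounds on $\nabla^2u_i$, $\nabla\rho_i$ and third derivatives of $B$. Their Theorem 1.3, on an inverse source problem, differentiates the system and uses two more Carleman estimates.

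On three points I read Theorems 1.1 and 1.2 of [1] as their proofs require. Section 4 shows that the more literal readings are false.

1. The assumptions include bounds on $\nabla_pB$ and $\nabla F$ along the solutions, as in [1, (3.7)]. They then imply (H).
2. Terminal data are measured in mean square, as in [1, (3.14)]. The statement of Theorem 1.1 prints first moments.
3. Theorem 1.2 prints $I^{1-\eta}$ in place of $(I+D)^{1-\eta}$. The parameter chosen in its proof is admissible only when the terminal error is at most the initial error. In that range the two forms are equivalent.

### What is new

The main contribution is the proof in Section 2. We leave the drift in divergence form and differentiate the single function

$$
\Phi(t)=\|\rho(t)\|^2-se^{\kappa t}\|\rho(t)\|_{-1}^2-\kappa\|u(t)\|^2 .
$$

This removes both Carleman lemmas and the expansion of the drift. No second derivative of a solution is estimated. The noise is disposed of in the energy identities, before any parameter is introduced. The weaker hypotheses and data norms come at no extra cost. Section 3 reduces the inverse source theorem to (3), without differentiating the system.

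The ingredients have classical origins. The first two terms of $\Phi$ compare a Dirichlet quotient with a moving threshold. Such quotients are the standard tool for backward uniqueness [5, 6]; see [7] for variants, including negative norms, and [8] for stochastic equations. Inequality (11) below has the form of the strong cone condition for inertial manifolds [9]. Its integrating factor is essentially the Carleman weight of [4], and the final optimization in $s$ is standard.

The one result we quote is Itô's formula for the squared norm [10, Theorem 4.2.5]. Suppose $dX=Y\,dt+Z\cdot dW$, where $X$, $Y$, $Z$ are adapted and square integrable on $\Omega\times(0,T)$ with values in $H^1$, $H^{-1}$, $(L^2)^n$ respectively. Then $\|X(t)\|^2$ is absolutely continuous on $[0,T]$, and

$$
\tfrac d{dt}\|X\|^2=2\langle Y,X\rangle+\|Z\|^2.\tag{4}
$$

On $\mathbb R^n$ this follows by cutting off high frequencies, applying Itô's formula in $L^2$, and removing the cutoff.

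## 2. Proof of Theorem 1

**Step 1: subtract the equations.** We have

$$
\begin{aligned}
d\rho&=(a\Delta\rho+\operatorname{div}j)\,dt-\beta\nabla\rho\cdot dW,\\
du&=-(a\Delta u+\beta\operatorname{div}U+g)\,dt+U\cdot dW,
\end{aligned}\tag{5}
$$

where

$$
\begin{aligned}
j&=\rho\,\nabla_pB(\nabla u_1)+\rho_2\big(\nabla_pB(\nabla u_1)-\nabla_pB(\nabla u_2)\big),\\
g&=B(\nabla u_1)-B(\nabla u_2)+F(K\rho_1,\rho_1)-F(K\rho_2,\rho_2).
\end{aligned}
$$

By (H), $|j|\le M^2(|\rho|+|\nabla u|)$, $|g|\le M(|\nabla u|+|\rho|+|K\rho|)$ and $\|K\rho\|\le M\|\rho\|$. Hence, with $L=20M^4$,

$$
2\|j\|^2+2\|g\|^2\le L\,\mathcal E,\qquad \mathcal E:=\|\rho\|^2+\|u\|_1^2.\tag{6}
$$

The rest of the proof uses only (5) and (6).

**Step 2: energy identities.** Apply (4) to $\rho$, $\Lambda^{-1/2}\rho$ and $u$. Since $2a-\beta^2=1$ and $\|\nabla\rho\|_k^2=\|\rho\|_{k+1}^2-\|\rho\|_k^2$, we get

$$
\tfrac d{dt}\|\rho\|_k^2=\|\rho\|_k^2-\|\rho\|_{k+1}^2-2\langle j,\nabla\Lambda^k\rho\rangle\qquad(k=0,-1),\tag{7}
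$$

$$
\tfrac d{dt}\|u\|^2=\|\nabla u\|^2+\|U+\beta\nabla u\|^2-2\langle g,u\rangle.\tag{8}
$$

**Step 3: the differential inequality.** Let $\kappa=2L+2$ and $s\ge3\kappa$. Put

$$
\lambda=se^{\kappa t},\qquad \gamma=\lambda-\kappa-1,\qquad z=\rho-\lambda\Lambda^{-1}\rho,\qquad q=\|\rho\|^2-\lambda\|\rho\|_{-1}^2 .
$$

Then $\gamma\ge s/2\ge L+1$. By (7),

$$
q'=q-\big(\|\rho\|_1^2-\lambda\|\rho\|^2\big)-2\langle j,\nabla z\rangle-\kappa\lambda\|\rho\|_{-1}^2 .
$$

Since $\|z\|_1^2=\|\rho\|_1^2-2\lambda\|\rho\|^2+\lambda^2\|\rho\|_{-1}^2$, the expression in parentheses equals $\|z\|_1^2+\lambda q$. Also $\lambda\|\rho\|_{-1}^2=\|\rho\|^2-q$. Therefore

$$
\begin{aligned}
q'+\gamma q&=-\kappa\|\rho\|^2-\|z\|_1^2-2\langle j,\nabla z\rangle\\
&\le-\kappa\|\rho\|^2-\tfrac12\|z\|_1^2+L\mathcal E,
\end{aligned}\tag{9}
$$

where we used $2|\langle j,\nabla z\rangle|\le\frac12\|z\|_1^2+2\|j\|^2$ and (6).

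Likewise $2\langle g,u\rangle\le L\|u\|^2+\|g\|^2/L\le L\|u\|^2+\frac12\mathcal E$. So (8) and $\gamma\ge L+1$ give

$$
\tfrac d{dt}\|u\|^2+\gamma\|u\|^2\ge\|u\|_1^2-\tfrac12\mathcal E.\tag{10}
$$

Subtract $\kappa$ times (10) from (9). As $\kappa/2-L=1$, the function $\Phi=q-\kappa\|u\|^2$ satisfies

$$
\boxed{\ \Phi'+\gamma\Phi\ \le\ -\mathcal E-\tfrac12\|z\|_1^2\ \le\ -\frac{\|\rho\|_1^2+\|u\|_1^2}{2\lambda^2}.\ }\tag{11}
$$

The last inequality holds because $\lambda^2\ge2$ and because $\rho=z+\lambda\Lambda^{-1}\rho$ gives $\|\rho\|_1^2\le2\|z\|_1^2+2\lambda^2\|\rho\|^2$.

**Step 4: integrate.** Multiply (11) by the increasing function $w(t)=\exp\int_0^t\gamma$ and integrate over $(0,T)$. Since $\Phi(0)\le I^2$ and $-\Phi(T)\le\lambda(T)D^2$,

$$
w(\tau)N(\tau)^2\le2\lambda(T)^2\big(I^2+\lambda(T)w(T)D^2\big),\qquad0\le\tau<T.\tag{12}
$$

Taking $\tau=0$ and $s=3\kappa$ proves (2).

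For $\tau>0$, put $\alpha=\tau/8$ and $b=Te^{\kappa T}$. We have $w(\tau)\ge e^{s\tau/2}$, $w(T)\le e^{bs}$ and $\lambda(T)^3\le Ce^{s\tau/4}$, with $C$ independent of $s$. So (12) gives

$$
N(\tau)\le C\big(e^{-\alpha s}I+e^{bs}D\big)\qquad\text{for all }s\ge3\kappa.
$$

If $D=0$, let $s\to\infty$. Otherwise take $s=3\kappa+(\alpha+b)^{-1}\log(1+I/D)$. This proves (3) with $\eta=\alpha/(\alpha+b)$. ∎

## 3. The inverse source problem

Write $x=(x_1,x')$ and $S=(0,1)\times\mathbb R^{n-1}$. Let $O$ be either $S$ or $\mathbb R^n$. We consider (1) in $O$, with the integral defining $K\rho$ taken over $O$. The case $O=S$ is the problem treated in [1, Theorem 1.3]; see [1, (4.1)].

**Theorem 2.** *Let two solutions in $O$ satisfy (H) and have sources $G_i=r_i(t,\omega,x')R(t,x)$, with $r_i\in L^2_{\mathbb F}(0,T;L^2(\mathbb R^{n-1}))$. Assume that:*

- *$\|\partial_{x_1}K(t,\omega)\|_{L^2(S\times O)}\le M$;*
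- *$R$ is bounded and continuous on $[0,T]\times\overline S$, and $|R(t,0,x')|\ge1/M$;*
- *if $O=\mathbb R^n$, then also $\int_{\mathbb R}R^2dx_1\le M$.*

*If $\rho(T)=u(T)=0$ in $O$ and $\rho=\partial_1\rho=u=\partial_1u=\partial_1^2u=0$ on $(0,T)\times\partial S$, then $r_1=r_2$ almost everywhere.*

The boundary values are ordinary traces: for every ball $Q\subset\mathbb R^{n-1}$, the five functions tend to zero in $L^2(\Omega\times(0,T)\times Q)$ as $x_1\to0$ or $1$. Such traces exist, for instance, when $\rho,\partial_1u\in L^2_{\mathbb F}(0,T;H^2(S))$, which the proof in [1] requires. Define

$$
[v]_\varepsilon^2=\frac1\varepsilon\,\mathbb E\int_0^T\!\!\int_{(0,\varepsilon)\times Q}|v|^2\,dx\,dt .
$$

Taylor's formula in $x_1$ gives

$$
[\rho]_\varepsilon+[\partial_1\rho]_\varepsilon=o(1),\qquad[u]_\varepsilon=o(\varepsilon^2)\qquad(\varepsilon\to0),\tag{13}
$$

and the same holds at the face $x_1=1$.

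The idea is to evaluate the equation for $u$ at $x_1=0$. Only the source and the nonlocal term survive there. Hence $r=r_1-r_2$ is controlled by $\rho$, and (3) applies. The cutoffs below justify this without assuming that $U$ has a trace.

**Proof.** Equations (5) hold in $O$ with the same $j$, and now

$$
|g-rR|\le M(|\nabla u|+|\rho|+|K\rho|).\tag{14}
$$

Put $J=a\nabla u+\beta U$ and $m=\int_0^1(|K\rho|+|\partial_1K\rho|)\,dx_1$. Then

$$
|K\rho|\le m\ \text{ in }S,\qquad\int m^2dx'\le4M^2\int_O\rho^2dx.\tag{15}
$$

Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, and $\psi\in C_c^\infty(Q)$. Let $\zeta=\chi(x_1/\varepsilon)\psi(x')$. Constants below do not depend on $\varepsilon$.

**Step 1: $A:=[\zeta\nabla u]_\varepsilon+[\zeta U]_\varepsilon$ is $o(\varepsilon)$.** This is Caccioppoli's argument. By (4),

$$
\tfrac d{dt}\|\zeta u\|^2=\|\zeta\nabla u\|^2+\|\zeta(U+\beta\nabla u)\|^2+4\langle\zeta J,u\nabla\zeta\rangle-2\langle\zeta g,\zeta u\rangle .
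$$

The integral over $(0,T)$ is nonpositive because $u(T)=0$. Also $[\zeta g]_\varepsilon\le C(A+1)$ by (13)–(15), since $r$ and $m$ do not depend on $x_1$. Thus

$$
A^2\le C(A/\varepsilon+1)[u]_\varepsilon=o(\varepsilon)A+o(\varepsilon^2),
$$

which gives the claim. The same argument applies at $x_1=1$.

**Step 2: $|r|\le M^2m$.** Let $\varphi=\zeta^2/\varepsilon$, and write $(\cdot,\cdot)$ for the pairing in $x$ alone. By Cauchy–Schwarz, the norms of $(v,\varphi)$ and $(J,\nabla\varphi)$ in $L^2(\Omega\times(0,T))$ are at most $C[\zeta v]_\varepsilon$ and $CA/\varepsilon$ respectively. So $(u,\varphi)$, $(U,\varphi)$, $(|\nabla u|+|\rho|,\varphi)$ and $(J,\nabla\varphi)$ tend to zero in that space.

For $0\le\theta\in C_c^\infty(0,T)$, the equation for $u$ now gives

$$
\int_0^T\theta\,(g,\varphi)\,dt=\int_0^T\big[\theta'(u,\varphi)+\theta\,(J,\nabla\varphi)\big]dt+\int_0^T\theta\,(U,\varphi)\cdot dW\longrightarrow0
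$$

in $L^2(\Omega)$. Pass to an almost surely convergent subsequence. By (14), (15) and the continuity of $R$,

$$
\Big|\iint\theta\psi^2\,r\,R(t,0,x')\,dx'dt\Big|\le M\iint\theta\psi^2\,m\,dx'dt\qquad\text{a.s.}
$$

Let $\theta\psi^2$ run through a countable family of mollifiers with rational centres and radii. Lebesgue's differentiation theorem gives $|rR(t,0,x')|\le Mm$, so $|r|\le M^2m$ almost everywhere.

By (15), it follows that $\int_O|rR|^2\le C\int_O\rho^2$. Thus (6) holds in $O$ with a larger $L$.

**Step 3: apply (3).** If $O=S$, extend $\rho,u,U,j,g$ by zero. The extensions of $\rho$ and $u$ are $H^1$-valued because their traces vanish. To check (5) on $\mathbb R^n$, take $\phi\in C_c^\infty(\mathbb R^n)$ and test the equations in $S$ with $\sigma\phi$, where

$$
\sigma(x_1)=\frac1\varepsilon\int_0^{x_1}\Big[\chi^2\Big(\frac y\varepsilon\Big)-\chi^2\Big(\frac{1-y}\varepsilon\Big)\Big]dy .
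$$

This cutoff lies in $C_c^\infty(0,1)$ and tends boundedly to $1$ on $(0,1)$. The only terms containing $\sigma'$ are $(a\partial_1\rho+j_1,\sigma'\phi)$ and $(J_1,\sigma'\phi)$. Take $\psi=1$ on the $x'$-projection of $\operatorname{supp}\phi$. Then both terms tend to zero in $L^2(\Omega\times(0,T))$, by (13), Step 1 and $|j|\le M^2(|\rho|+|\nabla u|)$.

For either choice of $O$, therefore, (5) and (6) hold on $\mathbb R^n$ with $D=0$. By (3), $\rho=0$ on $(\tau,T)$ for every $\tau>0$. Hence $m=0$, and $r=0$ by Step 2. ∎

## 4. Examples concerning the statements in [1]

These examples justify the readings adopted above. They are not used in the proofs. In all of them $\beta=0$, and a heat solution means a solution of $\partial_t\rho=\frac12\Delta\rho$.

**Mean-square norms and the factor $I+D$ are needed.** Let $B,F,G,K$ vanish. Let $\rho_1=\rho_2$ be a Gaussian heat solution, and let $u_2=0$, $U_2=0$. Take a Gaussian solution $v$ of $\partial_tv+\frac12\Delta v=0$ on $[0,T]$ and an event $\Gamma\in\mathcal F_{T/2}$ of positive probability. Set $u_1=\mathbb P(\Gamma\mid\mathcal F_t)\,v$, with $U_1$ given by martingale representation.

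Then $N(T/2)=c\,\mathbb P(\Gamma)^{1/2}$, whereas $\mathbb E\|u(T)\|_{H^1}=c'\,\mathbb P(\Gamma)$. Letting $\mathbb P(\Gamma)\to0$ rules out a Lipschitz bound by first moments. Since $\rho(0)=0$ and $u\neq0$, the example also rules out a bound by $CI^{1-\eta}D^\eta$ with $\eta<1$.

**A bound on $\nabla F$ is needed.** Let $B=0$, $F(y_1,y_2)=y_1^2$ and $0\ne k\in C_c^\infty$. Let $\rho_2$ be the heat solution with initial value $e^{-|x|^2/\ell^2}$, where $\ell\ge1$. Then $\nu(t)=\|\rho_2(t)\|$ is comparable to $\ell^{n/2}$. Take

$$
K=k(x)\rho_2(t,y)/\nu(t),\qquad G=-k^2\nu^2,\qquad u_2=0,\qquad\rho_1=(1+\ell^{-n})\rho_2 .
$$

Let $u_1$ solve $\partial_tu_1+\frac12\Delta u_1=-(2\ell^{-n}+\ell^{-2n})\nu^2k^2$ with $u_1(T)=0$. The factor $(2\ell^{-n}+\ell^{-2n})\nu^2$ stays between two positive constants. So the a priori bounds of [1] hold uniformly in $\ell$, and $N(0)\ge c>0$. Yet all the data differences are $O(\ell^{-n/2})$.

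**For $O=\mathbb R^n$, a condition outside the slab is needed.** Let $n=1$, $B=-p^2/2$ and $F(y_1,y_2)=y_1$. Let $\rho_2$ be a Gaussian heat solution centred at $3$, with $u_2=0$ and $r_2=0$. Choose $0\ne h\in C_c^\infty(2,4)$, even about $3$ and with mean zero. Set $\rho=\delta(T-t)^2h$, with $\delta>0$ so small that $\rho_1=\rho_2+\rho>0$. Define $u_1$ by

$$
\rho_1\partial_xu_1=\int_{-\infty}^x\big(\tfrac12\partial_x^2\rho-\partial_t\rho\big),\qquad u_1=0\ \text{ for }x\le2 .
$$

The first equation of (1) holds, and $u_1(T)=0$. The function $\partial_xu_1$ is odd about $3$ and supported in $(2,4)$, so $u_1$ is supported there too.

Take $K=k(x)e(t,y)$, where $k\in C_c^\infty$ equals $1$ on $[0,1]$. Choose $e(t)\in\operatorname{span}\{h,\rho_2(t)\}$ with $\int eh=1$ and $\int e\rho_2=0$. Put $r_1=-\delta(T-t)^2$, and define $R$ for $t<T$ by the second equation of (1). Then $R=1$ on the slab and all terminal and boundary data agree, but $r_1\ne r_2$.
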